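\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\newtheorem*{Theo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\kk}{\mathbf k}
\newcommand{\E}{\mathcal E}

\title[Arcs of a fat point in positive characteristic]{Arcs of a fat point and Gordon's identities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, the Hilbert--Poincar\'e series of the arcs centered at the fat point $x^r=0$ is the series of Gordon's identities. We prove that in characteristic $p$ this remains true if and only if $r+1$ has a single nonzero digit in base $p$. A recursion formula then gives the series for infinitely many of the other values of $r$, and leads to partition identities extending one of the Rogers--Selberg identities. We do not obtain a formula for every $r$.
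\end{abstract}

\maketitle

\section{INTRODUCTION}

A \textit{partition} is determined by its \textit{frequencies} $f_1,f_2,\dots$, where $f_j$ is the number of its parts equal to $j$. Let $\kk$ be a field and $S=\kk[x_1,x_2,\dots]$. Give $x_j$ degree $1$ and weight $j$. The monomial $\prod x_j^{f_j}$ then records a partition: its degree is the number of parts and its weight is their sum. The \textit{Hilbert--Poincar\'e series} of a bigraded quotient $B$ of $S$ is
$$HP_B(z,q)=\sum_{n,w}\dim_\kk(B_{n,w})\,z^nq^w,$$
where $n$ is the degree and $w$ the weight. Inequalities between series are understood coefficient by coefficient. We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$.

Let $G_r(z,q)$ be the generating series of the partitions such that $f_j+f_{j+1}\le r-1$ for all $j$. One of Gordon's identities (\cite{G}, \cite[Chapter 7]{A}) reads as follows.

\begin{theo}[Gordon]\label{gordon}
For $r\ge2$ we have
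$$G_r(1,q)=\prod_{n\ge 1,\ n\not\equiv0,\pm r\ (\mathrm{mod}\ 2r+1)}\frac1{1-q^n}.$$
\end{theo}

This series also occurs in singularity theory. Put $x(t)=\sum_{j\ge1}x_jt^{j-1}$, and let $I_r\subset S$ be the ideal generated by the coefficients of $x(t)^r$. Then $S/I_r$ is the algebra of functions on the scheme of arcs $t\,x(t)$ centered at the origin of the fat point $x^r=0$. We denote its series by $H_r(z,q)$. It depends only on $r$ and on the characteristic of $\kk$. Bruschek, Mourtada and Schepers determined a leading ideal of $I_r$ in \cite[Section 5]{BMS}, and this gives:

\begin{theo}[Bruschek, Mourtada, Schepers]\label{bms}
If $\kk$ has characteristic zero, then $H_r(z,q)=G_r(z,q)$.
\end{theo}

The later studies \cite{Af,AP,BGK} of this ideal are also in characteristic zero. The hypothesis cannot be dropped, since in characteristic $2$ the ideal $I_2$ is generated by the squares $x_j^2$. Two questions arise. In which characteristics does Theorem \ref{bms} hold? What replaces Gordon's series when it fails? We know of no earlier treatment of them. We answer the first completely and the second in part.

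From now on $\kk$ has characteristic $p>0$.

\begin{itemize}
\item[1.] In Section 3 we prove the following criterion (Theorem \ref{crit}).
\begin{Theo}
Let $r\ge2$. Then $H_r(1,q)$ is Gordon's product if and only if $r+1$ has exactly one nonzero digit in base $p$.
\end{Theo}
For every $r$ we also find the asymptotic behaviour of the least weight occurring in a given degree. It depends only on the position and value of the leading digit of $r$.

\item[2.] When $p$ divides $r$, the Frobenius map reduces $H_r$ to $H_{r/p}$. In Section 4 we go from a multiple of $p$ to the next integer (Theorem \ref{rec}).
\begin{Theo}
Let $s=Qu$, where $Q>1$ is a power of $p$, $u$ is prime to $p$ and $u\le Q$. Put $e=2\lceil s/2\rceil$. Then
$$H_{s+1}(z,q)=\sum_{b\ge0}\frac{(zq)^{sb}\,q^{Qe\binom b2}}{(q^Q;q^Q)_b}\,H_s(zq^{Qb},q).$$
\end{Theo}
These results determine $H_r$ for infinitely many $r$ in each characteristic. They cover all $r<p^2$ congruent to $0$ or $\pm1$ modulo $p$, all $r\le6$ for every $p$, and all $r\le10$ for $p=2,3$. The first cases that we cannot compute are $r=11$ for $p=2,3$ and $r=p+2$ for $p\ge5$.

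\item[3.] In Section 5 we give a monomial basis of $S/I_{Q+1}$ and the partition identity which goes with it. For $Q=2$ this is a Rogers--Selberg identity.
\end{itemize}

\section{ARCS AND SYMMETRIC POLYNOMIALS}

We use the description of the dual of $S$ by symmetric polynomials, as in the work of Feigin and Stoyanovsky \cite{FS}. Let $S_n$ be the part of degree $n$ of $S$, and let $\Lambda_n$ be the ring of symmetric polynomials in $w_1,\dots,w_n$. All linear forms on $S_n$ are assumed to vanish in large weights. To such a form $\psi$ we attach
$$F(w_1,\dots,w_n)=\psi\big(x(w_1)\cdots x(w_n)\big)\in\Lambda_n .$$
The coefficient of $w_1^{j_1-1}\cdots w_n^{j_n-1}$ in $F$ is $\psi(x_{j_1}\cdots x_{j_n})$. Hence $\psi\mapsto F$ is a bijection in every characteristic.

We write $[t]^d$ for $d$ arguments all equal to $t$, and call this a \textit{$d$-cluster}. Since
\begin{equation}\label{cluster}
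F([t]^d,w_1,\dots,w_{n-d})=\psi\big(x(t)^d\,x(w_1)\cdots x(w_{n-d})\big),
\end{equation}
the forms which vanish on $I_d$ correspond to the elements of
$$\E_{d,n}=\{F\in\Lambda_n\mid F([t]^d,w)=0\}.$$
Here $\E_{d,n}=\Lambda_n$ if $n<d$. Therefore
\begin{equation}\label{dual}
H_d(z,q)=\sum_{n\ge0}(zq)^n\,h(\E_{d,n}),
\end{equation}
where $h$ denotes the Hilbert series, in $q$, for the degree of polynomials.

Now let $Q$ be a power of $p$. Put
$$y_j=x_j^Q,\qquad y(T)=\sum_{j\ge1}y_jT^{j-1},\qquad S'=\kk[y_1,y_2,\dots].$$
Then $x(t)^Q=y(t^Q)$. By (\ref{cluster}), if $Q$ divides $d$ then $F([t]^d,w)$ is a polynomial in $T=t^Q$ and $w$.

The ring $S$ is a free $S'$-module. A basis is formed by the monomials all of whose exponents are less than $Q$, and we call these monomials \textit{restricted}. Their generating series is
$$\Theta_Q(z)=\prod_{j\ge1}\frac{1-z^Qq^{Qj}}{1-zq^j}.$$

\begin{lem}\label{frob}
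For all $s\ge1$ we have $H_{Qs}(z,q)=\Theta_Q(z)\,H_s(z^Q,q^Q)$.
\end{lem}

\begin{proof}
We have $x(t)^{Qs}=y(t^Q)^s$. So $I_{Qs}=I'S$, where $I'\subset S'$ is generated by the coefficients of $y(T)^s$. Thus $S/I_{Qs}$ is free over $S'/I'$ on the restricted monomials. The $\kk$-algebra isomorphism $S\to S'$ given by $x_j\mapsto y_j$ carries $I_s$ onto $I'$, and multiplies degrees and weights by $Q$.
\end{proof}

\section{THE CHARACTERISTICS IN WHICH GORDON'S SERIES PERSISTS}

We start with two inequalities. The second is the spanning argument that goes back to Levi \cite{L}.

\begin{lem}\label{ineq}
For all $r\geq 1$ we have $G_r\le H_r$. If $p$ divides none of the numbers $\binom ri$, $0\le i\le r$, then $G_r=H_r$.
\end{lem}

\begin{proof}
In each bidegree, $I_r$ is the row space of an integer matrix that does not depend on $\kk$. Its rank modulo $p$ is at most its rank over $\mathbb Q$. So the first assertion follows from Theorem \ref{bms}, the case $r=1$ being trivial.

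Order the monomials of a given weight by declaring $x^\alpha>x^\beta$ when $\alpha_l<\beta_l$ at the last index $l$ where $\alpha$ and $\beta$ differ. This order is compatible with multiplication. For $j\ge1$ and $0\le i<r$, the largest monomial of degree $r$ and weight $rj+i$ is $x_j^{r-i}x_{j+1}^i$. It appears in the generator of $I_r$ of that weight with coefficient $\binom ri$. If none of these coefficients vanishes in $\kk$, then $S/I_r$ is spanned by the monomials that are divisible by no $x_j^{r-i}x_{j+1}^i$. These are counted by $G_r$.
\end{proof}

\begin{lem}\label{weight}
Let $r\ge 2$. If $z^nq^w$ occurs in $G_r$, then $w\ge n^2/(r-1)$.
\end{lem}

\begin{proof}
For each $i$, at most $r-1$ parts lie in $\{2i-1,2i\}$. Write $n=N(r-1)+m$ with $0\le m<r-1$. Then
$$w\ge(r-1)N^2+m(2N+1)\ge\frac{n^2}{r-1}.\qedhere$$
\end{proof}

Given $r\ge2$, let $P$ be the largest power of $p$ such that $P\le r$. Put
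$$a=\lfloor r/P\rfloor,\qquad R=(a+1)P-1 .$$
Thus $1\le a<p$ and $aP\le r\le R$. In base $p$, the integer $R$ is obtained from $r$ by replacing every digit but the first by $p-1$. So $r=R$ exactly when $r+1$ has a single nonzero digit.

\begin{theo}\label{crit}
With these notations:
\begin{itemize}
\item[(i)] $\Theta_P(z)\,G_a(z^P,q^P)\le H_r(z,q)\le G_R(z,q)$;
\item[(ii)] the least weight occurring in degree $n$ in $S/I_r$ is $\frac{n^2}{R-1}+O(n)$;
\item[(iii)] $H_r(1,q)=G_r(1,q)$ if and only if $r=R$, and in that case $H_r(z,q)=G_r(z,q)$.
\end{itemize}
\end{theo}

\begin{proof}
By Lucas' theorem, $p$ divides none of the numbers $\binom Ri$ with $0\le i\le R$, and none of the $\binom ai$ with $0\le i\le a$. Lemmas \ref{ineq} and \ref{frob} give
$$H_R=G_R,\qquad H_{aP}=\Theta_P(z)\,G_a(z^P,q^P).$$
Since $I_R\subset I_r\subset I_{aP}$, we obtain (i).

The left hand side of (i) counts the partitions such that
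$$\lfloor f_j/P\rfloor+\lfloor f_{j+1}/P\rfloor\le a-1\quad\text{for all }j.$$
One of them is given by $f_{2i-1}=aP-1$ and $f_{2i}=P-1$ for $1\le i\le N$, the other frequencies being zero. It has $N(R-1)$ parts, and its weight is at most $(R-1)N(N+1)$. Removing parts preserves the condition. Taking $N=\lceil n/(R-1)\rceil$ gives the upper bound in (ii). The lower bound follows from (i) and Lemma \ref{weight}.

If $r=R$, we have already seen that $H_r=G_r$. Suppose that $r<R$. By (ii), for large $n$ the series $H_r$ has a term $z^nq^w$ with $w<n^2/(r-1)$. By Lemma \ref{weight}, this term does not occur in $G_r$. As $H_r-G_r$ has nonnegative coefficients, it remains nonzero at $z=1$.
\end{proof}

\begin{cor}
The quotient of $\mathbb Z[x_1,x_2,\dots]$ by the coefficients of $x(t)^r$ has $p$-torsion if and only if $r+1$ has at least two nonzero digits in base $p$.
\end{cor}

\begin{proof}
Each weight space is a finitely generated abelian group. It has $p$-torsion exactly when its dimension modulo $p$ exceeds its rank. Now apply Theorems \ref{bms} and \ref{crit}.
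\end{proof}

\section{A RECURSION FORMULA FOR $H_{s+1}$ WHEN $p$ DIVIDES $s$}

In this section $s=Qu$, where $Q>1$ is a power of $p$ and $u$ is prime to $p$. Let $\epsilon\in\{0,1\}$ be the residue of $s$ modulo $2$, and put $e=s+\epsilon$. Note that $p$ is odd if $\epsilon=1$. We always write $T_i=t_i^Q$.

We filter $\E_{s+1,n}$ by the number of $s$-clusters. This is a variant of the filtration used in \cite{FS} in characteristic zero. The difference is that an $s$-cluster now repels each other variable to order $Q$ instead of $2$.

\begin{prop}\label{upper}
We have
\begin{equation}\label{main}
H_{s+1}(z,q)\le\sum_{b\ge0}\frac{(zq)^{sb}\,q^{Qe\binom b2}}{(q^Q;q^Q)_b}\,H_s(zq^{Qb},q).
\end{equation}
\end{prop}

\begin{proof}
Let $F\in\E_{s+1,n}$ and put $g_0=F$. We define polynomials $g_j(T_1,\dots,T_j;w)$, symmetric in $n-sj$ variables $w_l$, by
\begin{equation}\label{step}
g_{j-1}(T_1,\dots,T_{j-1};[t_j]^s,w)=\prod_l(w_l^Q-T_j)\cdot g_j(T_1,\dots,T_j;w),
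\end{equation}
and we put $g_j=0$ if $sj>n$.

Let us check that the division is possible. Suppose that $g_{j-1}$ vanishes when $s+1$ of its variables $w_l$ coincide. The left hand side of (\ref{step}) is a polynomial in $T_j$, and it vanishes for $T_j=w_l^Q$. So it is divisible by each of the pairwise coprime polynomials $w_l^Q-T_j$. Iterating (\ref{step}) gives
\begin{equation}\label{restr}
F([t_1]^s,\dots,[t_j]^s,w)=\prod_{i<i'\le j}(T_{i'}-T_i)^s\prod_{i\le j}\prod_l(w_l^Q-T_i)\cdot g_j .
\end{equation}
This shows in turn that $g_j$ vanishes when $s+1$ of its variables $w_l$ coincide, so the construction continues.

The left hand side of (\ref{restr}) is symmetric in $T_1,\dots,T_j$. Hence $g_j$ is symmetric in these variables if $\epsilon=0$, and alternating if $\epsilon=1$. In other words it belongs to $\mathcal T_j\otimes\Lambda_{n-sj}$, where
$$\mathcal T_j=\prod_{i<i'}(T_{i'}-T_i)^\epsilon\cdot\kk[T_1,\dots,T_j]^{\mathfrak S_j}.$$

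Let $\mathcal F_b$ be the space of those $F$ for which $g_{b+1}=0$, and let $\mathcal F_{-1}=0$. These spaces form a finite increasing filtration of $\E_{s+1,n}$. By (\ref{step}), the map $F\mapsto g_b$ induces an injection
\begin{equation}\label{inj}
\mathcal F_b/\mathcal F_{b-1}\longrightarrow\mathcal T_b\otimes\E_{s,n-sb}.
\end{equation}
By (\ref{restr}), it lowers the degree by $Qs\binom b2+Qb(n-sb)$, where $T_i$ has degree $Q$. We have $h(\mathcal T_b)=q^{Q\epsilon\binom b2}/(q^Q;q^Q)_b$. Summing over $b$ and $n$ and using (\ref{dual}) gives (\ref{main}).
\end{proof}

To prove that (\ref{inj}) is onto, we must extend a polynomial given on a cluster to a symmetric polynomial. We do this in two lemmas. The first treats clusters of size prime to $p$, and uses a shuffle product of the kind introduced by Feigin and Odesskii \cite{FO}.

\begin{lem}\label{ext1}
Let $G(T;w_1,\dots,w_m)$ be a polynomial that is symmetric in the $w_l$. Assume that:
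\begin{itemize}
\item[(a)] $G$ is divisible by $\prod_l(w_l-T)^u$;
\item[(b)] if $m\ge u$, then $G(T;[T']^u,w)$ is symmetric in $T$ and $T'$.
\end{itemize}
Then $G=F([T]^u,w)$ for some $F\in\Lambda_{m+u}$.
\end{lem}

\begin{proof}
In this proof the $T_i$ are plain variables. For $b\ge1$ put
$$G^{(b)}=G(T_1;[T_2]^u,\dots,[T_b]^u,w),$$
with $G^{(b)}=0$ if $u(b-1)>m$. We may assume $G\ne0$. We argue by induction on the largest $b$ such that $G^{(b)}\neq0$.

By (b), $G^{(b)}$ is symmetric in $T_1,\dots,T_b$. Together with (a), this gives
$$G^{(b)}=\prod_{i<i'}(T_{i'}-T_i)^{u^2}\prod_{i,l}(w_l-T_i)^u\cdot g(T_1,\dots,T_b;w).$$
The polynomial $g$ is symmetric in the $w_l$, and exchanging two of the $T_i$ multiplies it by $(-1)^u$. Since $G^{(b+1)}=0$, it vanishes on any $u$-cluster of the $w_l$.

Let $B_1,\dots,B_b$ be disjoint subsets of $\{1,\dots,m+u\}$ of cardinality $u$, and let $B_{b+1}$ be the complement of their union. Put $\bar w_i=\frac1u\sum_{l\in B_i}w_l$ for $i\le b$, and consider
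$$\prod_{1\le i<i'\le b+1}\ \prod_{l\in B_i,\ l'\in B_{i'}}(w_{l'}-w_l)\cdot g\big(\bar w_1,\dots,\bar w_b;(w_l)_{l\in B_{b+1}}\big).$$
Exchanging two of $B_1,\dots,B_b$ multiplies both the product and $g$ by $(-1)^u$. So this expression depends only on the set $\{B_1,\dots,B_b\}$. Let $F$ be its sum over all such sets. Then $F$ belongs to $\Lambda_{m+u}$.

Set equal to $T$ the variables indexed by a subset $C$ of cardinality $u$. A term of $F$ vanishes if $C$ meets two different $B_i$, because of the product. It vanishes if $C\subset B_{b+1}$, because of $g$. In each remaining term, $C$ is one of $B_1,\dots,B_b$, and the term is divisible by $\prod_{l\notin C}(w_l-T)^u$. Hence $F([T]^u,w)$ satisfies (a). It satisfies (b) because $F$ is symmetric.

If we impose $b$ disjoint $u$-clusters, a single term of $F$ survives, and it equals $G^{(b)}$. So the difference $D=G-F([T]^u,w)$ satisfies (a) and (b), and $D^{(b)}=0$. Either $D=0$ or the induction hypothesis applies to $D$.
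\end{proof}

The second lemma lifts this result through the Frobenius map.

\begin{lem}\label{ext2}
Suppose that $u\le Q$. Let $G(T;w_1,\dots,w_m)$ be a polynomial that is symmetric in the $w_l$. Assume that:
\begin{itemize}
\item[(a)] $G$ is divisible by $\prod_l(w_l^Q-T)$;
\item[(b)] if $m\ge s$, then $G(T;[t']^s,w)$ is symmetric in $T$ and $T'=t'^Q$.
\end{itemize}
Then $G(t^Q;w)=F([t]^s,w)$ for some $F\in\Lambda_{m+s}$.
\end{lem}

\begin{proof}
Define linear forms $\gamma_j$ on $S_m$, and elements $\varphi_j$ of $S'$, by
$$G=\sum_jT^j\,\gamma_j\big(x(w_1)\cdots x(w_m)\big),\qquad y(T)^u=\sum_j\varphi_jT^j .$$
By (\ref{cluster}), we have to find a linear form $\psi$ on $S_{m+s}$ such that $\psi(\varphi_jv)=\gamma_j(v)$ for all $j$ and all $v\in S_m$.

Let $\mu$ be a restricted monomial of degree $m-Qk$, with $k\ge0$. Put
$$G_\mu(T;Y_1,\dots,Y_k)=\sum_jT^j\,\gamma_j\big(\mu\,y(Y_1)\cdots y(Y_k)\big).$$
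This is the coefficient of a monomial in $w'$ in $G(T;[t_1]^Q,\dots,[t_k]^Q,w')$, where $Y_i=t_i^Q$. By (a), it is divisible by $\prod_i(Y_i-T)^Q$. Since $u\le Q$, it is divisible by $\prod_i(Y_i-T)^u$. A $u$-cluster of the $Y_i$ is an $s$-cluster of the $w_l$, so $G_\mu$ also satisfies condition (b) of Lemma \ref{ext1}.

We apply Lemma \ref{ext1} and the dictionary of Section 2 to the polynomial ring $S'$. We obtain a linear form $\psi_\mu$ on the polynomials of degree $k+u$ in the $y_j$, such that
$$\psi_\mu(\varphi_jv')=\gamma_j(\mu v')$$
for every $j$ and every $v'\in S'$ of degree $k$ in the $y_j$. We take $\psi_\mu=0$ when $G_\mu=0$, which is the case for all but finitely many $\mu$. We also take $\psi_\mu=0$ for the restricted monomials of the other degrees.

As $S$ is free over $S'$ on the restricted monomials, the rule $\psi(\mu v')=\psi_\mu(v')$ defines a linear form on $S_{m+s}$. It has the required property.
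\end{proof}

We can now prove the recursion formula.

\begin{theo}\label{rec}
If $u\le Q$, then equality holds in (\ref{main}).
\end{theo}

\begin{proof}
It suffices to show that (\ref{inj}) is onto. Let $g_b\in\mathcal T_b\otimes\E_{s,n-sb}$ and put $g_{b+1}=0$. Then (\ref{step}) holds for $j=b+1$. We construct $g_{b-1},\dots,g_0$ successively, with $g_j\in\mathcal T_j\otimes\Lambda_{n-sj}$, so that (\ref{step}) holds for all $j$.

Suppose that $g_j$ and $g_{j+1}$ are known, with $j\ge1$. Let $G$ be the right hand side of (\ref{step}). We regard it as a polynomial in $T_j$ and $w$, with parameters $T_1,\dots,T_{j-1}$. It satisfies condition (a) of Lemma \ref{ext2}. By (\ref{step}) for $j+1$, its value on a further cluster $[t_{j+1}]^s$ is
$$(T_{j+1}-T_j)^s\prod_l(w_l^Q-T_j)(w_l^Q-T_{j+1})\cdot g_{j+1}.$$
This is symmetric in $T_j$ and $T_{j+1}$, so $G$ satisfies condition (b).

The polynomials to which Lemma \ref{ext2} applies form a vector space. Choose their extensions by a linear map. Applying this map to the coefficient in $G$ of each monomial in $T_1,\dots,T_{j-1}$, we get a polynomial $g_{j-1}$ satisfying (\ref{step}). By linearity, it has the same symmetry in $T_1,\dots,T_{j-1}$ as $g_j$. So it lies in $\mathcal T_{j-1}\otimes\Lambda_{n-s(j-1)}$.

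Finally put $F=g_0$. By (\ref{step}) for $j=1$, the polynomial $F([t]^s,w)$ vanishes for $w_1=t$. Hence $F\in\E_{s+1,n}$. It lies in $\mathcal F_b$, and its image under (\ref{inj}) is $g_b$.
\end{proof}

Together with Lemmas \ref{frob} and \ref{ineq}, this gives a closed formula.

\begin{cor}\label{closed}
Let $1\le u<p$ and $s=Qu$. Then
$$H_{s+1}(z,q)=\sum_{b\ge0}\frac{(zq)^{sb}\,q^{Qe\binom b2}}{(q^Q;q^Q)_b}\,\Theta_Q(zq^{Qb})\,G_u(z^Qq^{Q^2b},q^Q),$$
where $G_1=1$.
\end{cor}

\begin{ex}\label{RS}
Take $p=2$ and $r=3$. Both Theorem \ref{crit} and Corollary \ref{closed} apply. Comparing them at $z=1$ and using Theorem \ref{gordon}, we find
$$\sum_{b\ge0}\frac{q^{2b^2}(-q^{2b+1};q)_\infty}{(q^2;q^2)_b}=\prod_{n\ge1,\ n\not\equiv0,\pm3\ (\mathrm{mod}\ 7)}\frac1{1-q^n}.$$
This is one of the Rogers--Selberg identities \cite{Se}. Its sum side is therefore the result of computing the arcs of $x^3=0$ in characteristic $2$.
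\end{ex}

\begin{rem}
Some restriction on $u$ is needed in Theorem \ref{rec}. Take $p=Q=2$, $u=5$, $n=12$ and $b=1$. If $g_1=T$ were in the image of (\ref{inj}), there would be an $F\in\Lambda_{12}$ with
$$F([t]^{10},[t']^2)=(T+T')^2\,T.$$
The left hand side is a polynomial in the coefficients of
$$(1+TX)^5(1+T'X)=(1+TX)(1+T'X)(1+T^4X^4).$$
So its part of degree $3$ is symmetric in $T$ and $T'$, while the right hand side is not. Thus (\ref{main}) is strict for $H_{11}$ in characteristic $2$.
\end{rem}

\section{A PARTITION IDENTITY FOR THE CASE $r=Q+1$}

We now take $u=1$. So $\epsilon$ is the residue of $Q$ modulo $2$, and $e=Q+\epsilon$. We look for the partitions that replace those of Gordon. The method is to filter by the powers of $x_1$ and to shift the indices. It is used in characteristic zero in \cite[Section 5]{BMS} and \cite[Section 3]{Af}. Here it needs infinitely many auxiliary ideals.

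\begin{defi}\label{defC}
Put $f_j^*=\min(f_j,e-1)$. Let $\mathcal C$ be the set of partitions such that $f_j\le Q$ for all $j$, and such that whenever $f_j=Q$ we have
\begin{itemize}
\item[(i)] $f_{j+1}=\cdots=f_{j+Q-1}=0$;
\item[(ii)] $f^*_{j-L}+\cdots+f^*_{j-1}<L$ for all $1\le L<j$.
\end{itemize}
\end{defi}

For $Q=2$ these conditions amount to Gordon's condition $f_j+f_{j+1}\le2$.

Given $c\ge0$ and a partition, define a counter by
$$c_1=c,\qquad c_{j+1}=\max(c_j-1,0)+f_j^*.$$
Let $\mathcal C_c$ be defined like $\mathcal C$, with (ii) replaced by $c_j=0$. If $c=0$ and $j\ge 2$, then $c_j$ is the maximum of $f^*_{j-L}+\cdots+f^*_{j-1}-L+1$ over $1\le L<j$. So $\mathcal C_0=\mathcal C$.

Sort the partitions of $\mathcal C_c$ according to $f_1$, and put $c'=\max(c,1)$.
\begin{itemize}
\item If $f_1=i<Q$, then $(f_2,f_3,\dots)$ is an arbitrary element of $\mathcal C_{c'+i-1}$.
\item If $f_1=Q$, then $c=0$ and $f_2=\cdots=f_Q=0$, and $(f_{Q+1},f_{Q+2},\dots)$ is an arbitrary element of $\mathcal C_\epsilon$.
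\end{itemize}
Hence the generating series $C_c(z)$ of the sets $\mathcal C_c$ satisfy
\begin{equation}\label{system}
\begin{aligned}
C_c(z)&=\sum_{i=0}^{Q-1}(zq)^i\,C_{c+i-1}(zq)\qquad(c\ge1),\\
C_0(z)&=C_1(z)+(zq)^Q\,C_\epsilon(zq^Q).
\end{aligned}
\end{equation}
Together with $C_c(0)=1$, these equations determine all the coefficients, by induction on the exponent of $q$.

\begin{lem}\label{count}
For $c\ge0$ we have
$$C_c(z)=\sum_{b\ge0}\frac{z^{Qb}\,q^{Q(c+1)b+Qe\binom b2}}{(q^Q;q^Q)_b}\,\Theta_Q(zq^{Qb}).$$
\end{lem}

\begin{proof}
Denote the right hand side by $\Sigma_c(z)$. Then $\Sigma_c(0)=1$. The first equation of (\ref{system}) holds for $\Sigma_c$ term by term, because
$$\Theta_Q(zq^{Qb})=\sum_{i=0}^{Q-1}(zq)^iq^{Qbi}\,\Theta_Q(zq^{Qb+1}).$$
In $\Sigma_0-\Sigma_1$ the term of index $b$ acquires the factor $1-q^{Qb}$. We cancel it against the denominator and replace $b$ by $b+1$. Since $e=Q+\epsilon$, the result is $(zq)^Q\Sigma_\epsilon(zq^Q)$.
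\end{proof}

\begin{lem}\label{span}
The monomials of $\mathcal C_c$ span $A_c=S/(I_{Q+1},y_1,\dots,y_c)$.
\end{lem}

\begin{proof}
In $A_c$ we have $x(t)\,y(t^Q)=0$. Put $U(T)=\sum_{l\ge0}x_{1+Ql}T^l$. Keeping only the powers of $t$ that are divisible by $Q$, we get
\begin{equation}\label{U}
U(T)\,y(T)=0 .
\end{equation}

Let $c\ge1$, so that $x_1^Q=0$. For $i\ge1$, the coefficient of $T^{c+i-1}$ in (\ref{U}) expresses $x_1y_{c+i}$ as a combination of $y_1,\dots,y_{c+i-1}$. By induction on $i$ we get $x_1^i\,y_{c+i}=0$. So for $0\le i<Q$, the cyclic module $x_1^iA_c/x_1^{i+1}A_c$ is killed by $x_1$ and by $y_2,\dots,y_{c+i}$. After lowering all indices by $1$, it is a quotient of $A_{c+i-1}$.

For $c=0$ we have $A_0/x_1^QA_0=A_1$, so it remains to study $x_1^QA_0=y_1A_0$. The first $Q$ coefficients of $x(t)y(t^Q)$ show that $x_1,\dots,x_Q$ kill $y_1$. Moreover (\ref{U}) gives $U(T)^Qy(T)=0$, and the coefficient of $T^Q$ in this series is $2y_1y_{Q+1}$. So $y_{Q+1}$ kills $y_1$ when $p$ is odd. After lowering all indices by $Q$, the module $y_1A_0$ is therefore a quotient of $A_\epsilon$.

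These are exactly the cases that occur when $\mathcal C_c$ is sorted according to $f_1$. Lowering the indices decreases the weight of every nonconstant monomial. So the lemma follows by induction on the weight, for all $c$ at once.
\end{proof}

\begin{theo}\label{basis}
The monomials of $\mathcal C$ form a basis of $S/I_{Q+1}$. Moreover, for all $n$ and $w$, the number of partitions of $w$ into $n$ parts that belong to $\mathcal C$ equals the number of partitions of $w$ into $n$ parts such that:
\begin{itemize}
\item every part appears fewer than $2Q$ times;
\item any two different parts that both appear at least $Q$ times differ by at least $e$;
\item if there are $b$ different parts appearing at least $Q$ times, then $f_j\in\{0,Q\}$ for all $j\le Qb$.
\end{itemize}
\end{theo}

\begin{proof}
By Lemma \ref{count} and Corollary \ref{closed}, we have $C_0(z)=H_{Q+1}(z,q)$. So the spanning set of Lemma \ref{span} is a basis.

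For a partition of the second kind, write $f_j=Qm_j+d_j$ with $0\le d_j<Q$. The $m_j$ are the frequencies of an arbitrary partition into $b$ parts with differences at least $e$. They contribute $z^{Qb}q^{Qb+Qe\binom b2}/(q^Q;q^Q)_b$. The $d_j$ vanish for $j\le Qb$ and are otherwise arbitrary, so they contribute $\Theta_Q(zq^{Qb})$. The sum over $b$ is $C_0(z)$ by Lemma \ref{count}.
\end{proof}

\begin{rem}
For $Q=2$, Theorem \ref{basis} is the combinatorial form of Example \ref{RS}. The proof of the partition identity uses only Lemma \ref{count}, so the identity holds for every integer $Q\ge2$, whether or not it is a prime power. For $Q\ge3$, condition (ii) of Definition \ref{defC} involves parts that are arbitrarily far apart, whereas Gordon's condition involves only two consecutive frequencies.
\end{rem}

\begin{thebibliography}{BMS}

\bibitem[A]{A} G. E. Andrews, \textit{The Theory of Partitions}, Cambridge University Press, 1998.

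\bibitem[Af]{Af} P. Afsharijoo, \textit{Looking for a new version of Gordon's identities}, Ann. Comb. 25 (2021), arXiv:2006.09216.

\bibitem[AP]{AP} R. Ait El Manssour, G. Pogudin, \textit{Multiplicity structure of the arc space of a fat point}, arXiv:2111.10446.

\bibitem[BGK]{BGK} Y. Bai, E. Gorsky, O. Kivinen, \textit{Quadratic ideals and Rogers--Ramanujan recursions}, arXiv:1805.01593.

\bibitem[BMS]{BMS} C. Bruschek, H. Mourtada, J. Schepers, \textit{Arc spaces and the Rogers--Ramanujan identities}, Ramanujan J. 30 (2013), arXiv:1101.4950.

\bibitem[FO]{FO} B. Feigin, A. Odesskii, \textit{Vector bundles on an elliptic curve and Sklyanin algebras}, arXiv:q-alg/9509021.

\bibitem[FS]{FS} B. Feigin, A. Stoyanovsky, \textit{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem[G]{G} B. Gordon, \textit{A combinatorial generalization of the Rogers--Ramanujan identities}, Amer. J. Math. 83 (1961), 393--399.

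\bibitem[L]{L} H. Levi, \textit{On the structure of differential polynomials and on their theory of ideals}, Trans. Amer. Math. Soc. 51 (1942), 532--568.

\bibitem[Se]{Se} A. Selberg, \textit{\"Uber einige arithmetische Identit\"aten}, Avh. Norske Vid.-Akad. Oslo I, no. 8 (1936).

\end{thebibliography}

\end{document}
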